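# The Edge-Transitive Polytopes in Four and Five Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the convex polytopes of dimension 4 and 5 whose symmetry group is transitive on the edges. In dimension 4, there are 15 individual polytopes and one infinite family. In dimension 5, there are 11 polytopes. All of them arise from Wythoff's construction, which confirms a conjecture of Winter in these dimensions.

As a tool, we develop a criterion that recognizes reflection symmetries from the vertex figure. The proofs use no computer calculations.

## 1 Introduction and Results

A convex polytope is *edge-transitive* if any edge can be mapped to any other edge by a Euclidean symmetry of the polytope. It is *Wythoffian* if its vertices form one orbit of a finite reflection group. We prove the following classification.

**Theorem 1.1.** *Every edge-transitive convex polytope of dimension 4 or 5 is Wythoffian. Up to similarity, these polytopes are*

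- *in dimension 4, the products $\{n\}\times\{n\}$ of two congruent regular $n$-gons for $n\ge3$, $n\ne4$, and 15 individual polytopes (Table 1), among them*
  - *6 regular polytopes,*
  - *5 rectified polytopes,*
  - *2 bitruncated and 2 runcinated polytopes;*
- *in dimension 5, 11 polytopes (Table 2).*

None of these polytopes is new. The open problem was whether there are others, see Section 2.3.

Göring and Winter [6, Question 4.1] asked for a *half-transitive* polytope: one that is transitive on vertices and on edges, but not on directed edges. Each edge of a Wythoffian polytope is reversed by a reflection, and so we obtain:

**Corollary 1.2.** *There is no half-transitive polytope of dimension 4 or 5.*

**Vertex figures.** The main tools are valid in every dimension (Section 3). Non-adjacent vertices are at least $\sqrt2$ edge lengths apart. The neighborhoods of the vertices in the vertex figure are mutually congruent. If all these congruences extend to the whole vertex figure, then the polytope is Wythoffian.

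**The two dimensions.** In dimension 4, we verify this last condition directly (Section 4). In dimension 5, we go through the orbit polytopes of the irreducible point groups (Section 5). We make no claim about the classification in dimension 6 and higher.

## 2 Edge-transitive polytopes

### 2.1 Conventions

Apart from standard facts, we rely on two published theorems. One is the following, and the other is Theorem 5.2.

**Theorem 2.1** (Göring and Winter [6]). *An edge-transitive convex polytope of dimension $d\ge4$ is vertex-transitive.*

Throughout, $P\subset\mathbb R^d$ is an edge-transitive $d$-polytope with $d\ge4$. It has vertex set $X$ and symmetry group $G$. We put the centroid of $X$ at the origin and scale the edges to length 1. Then $G\leqslant \mathrm O(d)$, and $X$ lies on a sphere of some radius $R$ around the origin. The 2-faces are inscribed and equilateral, hence regular.

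We fix a vertex $v$. Its stabilizer is $H$, its set of neighbors is $N(v)$, and its degree is $k\ge d$. The endpoints of an edge have $a$ common neighbors, where $a$ is independent of the edge.

If $G$ is transitive on directed edges, then $H$ is transitive on $N(v)$. Otherwise $G$ preserves an orientation of the edges. Then the indegree equals the outdegree, by vertex-transitivity. Thus:

$$H \text{ has one orbit on } N(v), \text{ or two orbits of size } k/2. \tag{1}$$

In particular, $k$ divides $2|H|$.

### 2.2 The Wythoffian polytopes

Let $W$ be a finite reflection group with closed fundamental chamber $C$, and let $v\in C$. A wall of $C$, or the corresponding node of the Coxeter diagram, is *active* if it does not contain $v$. The edges of $\operatorname{conv}(Wv)$ are the $W$-images of the segments $[v,s_iv]$, where $s_i$ is the reflection in an active wall [3]. The following description is essentially known, compare [16].

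**Proposition 2.2.** *The Wythoffian edge-transitive $d$-polytopes are obtained as follows. Take a finite Coxeter diagram with $d$ nodes. Choose as active nodes one orbit of a group of diagram automorphisms, meeting every component. Place $v$ at equal distance from the active walls.*

*Proof.* Diagram automorphisms are induced by isometries of $C$. Hence these polytopes are edge-transitive.

Conversely, let $P$ be Wythoffian, let $W$ be generated by all reflections in $G$, and choose a chamber $C\ni v$. Then $G=W\Gamma$, where $\Gamma$ is the stabilizer of $C$. Every $W$-orbit meets $C$ exactly once, so $\Gamma$ fixes $v$. The midpoints of the edges $[v,s_iv]$ also lie in $C$. Two of them are therefore equivalent under $G$ only if they are equivalent under $\Gamma$. So the active nodes form one $\Gamma$-orbit. The remaining conditions say that $P$ is full-dimensional. ∎

The components of the diagram must be isomorphic. For $d=4$ and $d=5$, this leaves

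$$A_1^4,\ I_2(n)^2,\ A_4,\ B_4,\ D_4,\ F_4,\ H_4\qquad\text{and}\qquad A_1^5,\ A_5,\ B_5,\ D_5 .$$

The results are in Tables 1 and 2. We have removed the following duplications.

- The diagrams $A_1^d$ and the product $\{4\}\times\{4\}$ give cubes.
- $I_2(n)^2$ with all nodes active gives $\{2n\}\times\{2n\}$.
- An end node of $F_4$ and the central node of $D_4$ give the 24-cell.
- One, two, or three outer nodes of $D_4$ give the 16-cell, the rectified 4-cube, and the rectified 24-cell.
- All polytopes of $D_5$ except the demicube also arise from $B_5$.

| diagram | active nodes | polytope | vertices | $k$ |
|---|---|---|---|---|
| $A_4$ | 1 | 5-cell | 5 | 4 |
| | 2 | rectified 5-cell | 10 | 6 |
| | 1, 4 | runcinated 5-cell | 20 | 6 |
| | 2, 3 | bitruncated 5-cell | 30 | 4 |
| $B_4$ | 1 | 16-cell | 8 | 6 |
| | 2 | 24-cell | 24 | 8 |
| | 3 | rectified 4-cube | 32 | 6 |
| | 4 | 4-cube | 16 | 4 |
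| $F_4$ | 2 | rectified 24-cell | 96 | 6 |
| | 1, 4 | runcinated 24-cell | 144 | 8 |
| | 2, 3 | bitruncated 24-cell | 288 | 4 |
| $H_4$ | 1 | 600-cell | 120 | 12 |
| | 2 | rectified 600-cell | 720 | 10 |
| | 3 | rectified 120-cell | 1200 | 6 |
| | 4 | 120-cell | 600 | 4 |
| $I_2(n)^2$ | one per factor | $\{n\}\times\{n\}$ | $n^2$ | 4 |

*Table 1: The edge-transitive 4-polytopes. The nodes are numbered along the diagram.*

| diagram | starting point | polytope | vertices | $k$ |
|---|---|---|---|---|
| $A_5$ | $(1,0,0,0,0,0)$ | simplex | 6 | 5 |
| | $(1,1,0,0,0,0)$ | rectified simplex | 15 | 8 |
| | $(1,1,1,0,0,0)$ | birectified simplex | 20 | 9 |
| | $(1,0,0,0,0,-1)$ | stericated simplex | 30 | 8 |
| | $(1,1,0,0,-1,-1)$ | bicantellated simplex | 90 | 8 |
| $B_5$ | $(1,0,0,0,0)$ | cross-polytope | 10 | 8 |
| | $(1,1,0,0,0)$ | rectified cross-polytope | 40 | 12 |
| | $(1,1,1,0,0)$ | birectified cube | 80 | 12 |
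| | $(1,1,1,1,0)$ | rectified cube | 80 | 8 |
| | $(1,1,1,1,1)$ | cube | 32 | 5 |
| $D_5$ | $(1,1,1,1,1)$ | demicube | 16 | 10 |

*Table 2: The edge-transitive 5-polytopes. The groups permute the coordinates, combined with all sign changes for $B_5$ and with even sign changes for $D_5$.*

It remains to show that $P$ is Wythoffian when $d=4$ or $d=5$.

### 2.3 Previous classifications

- In three dimensions, there are nine edge-transitive polyhedra, see Grünbaum and Shephard [9]. Grünbaum [8, p. 413] pointed out that transitivity on low-dimensional faces had hardly been studied for $d\ge4$.
- Winter [15], in 2020, showed that an edge-transitive polytope with $d\ge4$ is determined by its graph, and he classified the subclass of distance-transitive polytopes. He noted that a classification is unknown even under the assumption of transitivity on directed edges. The conjecture that all these polytopes are Wythoffian is due to him [15, 16].
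- Göring and Winter [6] proved Theorem 2.1 and left the classification open.

#### 2.3.1 Related work

- The uniform 4-polytopes were listed by Conway and Guy [2], with a proof of completeness by Möller [13]. Graham [7] has proposed a computer-assisted classification in dimension 5. Simple uniform polytopes are treated by Aveni [1].

  These results do not give Theorem 1.1, because the facets of an edge-transitive polytope are not known beforehand to be vertex-transitive. Indeed, there are vertex-transitive 4-polytopes with equal edge lengths that are not uniform [10].
- Self [14] proved that, in each dimension, the polytopes with regular 2-faces form finitely many infinite families with finitely many exceptions. The exceptions have not been enumerated for $d\ge4$.

## 3 Vertex figures

In this section, the dimension is arbitrary.

### 3.1 A gap in the distances

It is well known that a closest pair of vertices of an inscribed polytope forms an edge. For equal edge lengths, more is true.

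**Lemma 3.1.** *Let $x,y$ be vertices of an inscribed polytope whose edges have length 1. Then $x$ and $y$ are joined by a path of at most $\|x-y\|^2$ edges. In particular, distinct non-adjacent vertices have distance at least $\sqrt2$.*

*Proof.* Let the circumcenter be the origin, and let $D=\|y-x\|^2>0$. Write $y-x=\sum c_ie_i$ with $c_i\ge0$, where the $e_i$ are the edge vectors at $x$. All vertices have the same norm, so $\langle x,e_i\rangle=-1/2$ and $\langle x,y-x\rangle=-D/2$. Hence

$$\sum c_i=D=\sum c_i\langle e_i,y-x\rangle .$$

It follows that $\langle e_i,y-x\rangle\ge1$ for some $i$. The neighbor $x+e_i$ then has squared distance at most $D-1$ from $y$. Repeat this step until $y$ is reached. ∎

In particular, $N(v)$ consists of the vertices $x\ne v$ that maximize $\langle v,x\rangle$.

The neighbors of $v$ lie in a hyperplane perpendicular to $v$. Their convex hull is therefore a vertex figure of $P$. We project it to $v^\perp$ and call the result $Q$, identifying $N(v)$ with the vertices of $Q$. The $(d-1)$-polytope $Q$ has the origin in its interior, and its vertices lie on a sphere of radius

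$$\rho=\sqrt{1-1/(4R^2)}<1 .$$

We call two vertices of $Q$ *close* if their distance is 1. Each vertex is close to exactly $a$ others. From $\rho<1$ and Lemma 3.1 we get:

**Corollary 3.2.** *As seen from the origin, close vertices of $Q$ form a fixed angle $\alpha>\pi/3$. All other pairs of distinct vertices form an obtuse angle.* ∎

### 3.2 Stars

For $w\in N(v)$, the *star* $S(v,w)$ consists of $w$ and its neighbors in the graph of $Q$. These neighbors are the vertices $z$ for which $zv$ and $vw$ are consecutive edges of a 2-face of $P$.

**Definition 3.3.** A *star congruence* is an orthogonal map that fixes $v$ and, for some $w,w'\in N(v)$, maps $w$ to $w'$ and $S(v,w)$ to $S(v,w')$.

For an edge $xy$, let $\sigma_{xy}$ be the reflection in its perpendicular bisector. This is a linear map. (Such reflections are a basic tool for inscribed polytopes in the work of Manecke and Sanyal [11].) It preserves every 2-face that contains $xy$, because these faces are regular. Therefore

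$$\sigma_{xy}S(x,y)=S(y,x). \tag{2}$$

**Lemma 3.4.** *Any two stars of $Q$ are related by a star congruence, and the vertices of $Q$ sum to zero.*

*Proof.* Let $g\in G$ map the edge $\{v,w\}$ to $\{v,w'\}$. If $gv=v$, then $g$ is the required congruence. Otherwise $g\sigma_{vw}$ is, by (2).

The facet of the polar of $Q$ that belongs to $w$ is

$$\{\,y\in v^\perp \mid \langle y,w\rangle=1,\ \langle y,z\rangle\le1\text{ for } z\in S(v,w)\,\}.$$

Hence all facets of the polar are congruent. By Minkowski's relation, their unit normals $w/\rho$ sum to zero. ∎

The second statement is due to Winter [15], who proved it by spectral methods.

### 3.3 A local criterion

The following criterion is in the spirit of the local theorem for regular point systems [4].

**Proposition 3.5.** *If every star congruence maps $Q$ to itself, then $P$ is Wythoffian.*

*Proof.* Let $w\in N(v)$, and choose $g\in G$ with $gw=v$. By (2), $g\sigma_{vw}$ is a star congruence, so it preserves $N(v)$. Thus $\sigma_{vw}N(v)=g^{-1}N(v)=N(w)$. By vertex-transitivity,

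$$\sigma_{xy}N(x)=N(y)\quad\text{for every edge } xy .$$

Call an orthogonal map $f$ *good at* $x\in X$ if $fx\in X$ and $fN(x)=N(fx)$. In this case, for every neighbor $y$ of $x$,

$$fN(y)=f\sigma_{xy}N(x)=\sigma_{fx,fy}N(fx)=N(fy).$$

So $f$ is good at $y$. Since the graph of $P$ is connected, $f$ maps $X$ to itself.

Each $\sigma_{xy}$ is good at $x$, and hence belongs to $G$. These reflections generate a vertex-transitive group, again by connectivity. ∎

**Corollary 3.6.** *$P$ is Wythoffian in each of the following cases.*

*(a) A star misses at most one vertex of $Q$.*

*(b) The graph of $P$ has no triangle.*

*Proof.* (a) By Lemma 3.4, all stars have the same size, and a missing vertex is the negative of the sum of the star. So star congruences preserve $Q$.

(b) Here $a=0$. The vertices of $Q$ are pairwise obtuse vectors in $\mathbb R^{d-1}$, so there are at most $d$ of them. Thus $Q$ is a simplex, and (a) applies. ∎

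## 4 The four-dimensional polytopes

Now $Q$ is a three-dimensional polyhedron, and $H$ acts faithfully on it as a subgroup of $\mathrm O(3)$. At most five vertices of $Q$ lie on a common circle, since the radius is less than 1 and their mutual distances are at least 1.

### 4.1 The number of vertices

**Lemma 4.1.** $k\le \frac{27}4+\frac32a$.

*Proof.* We use the polynomial method of Delsarte, Goethals and Seidel [5]. Let $u_1,\dots,u_k$ be the unit vectors towards the vertices of $Q$, and let $t_{ij}=\langle u_i,u_j\rangle$. The sum $\sum_{i,j}t_{ij}^m$ is the squared norm of $\sum_iu_i^{\otimes m}$. It is thus nonnegative. For $m=2$, it is at least $k^2/3$, because $\sum_i u_iu_i^T$ is a $3\times3$ matrix with trace $k$. For $F(t)=t(2t+1)^2=4t^3+4t^2+t$, this gives

$$\sum_{i,j}F(t_{ij})\ge\tfrac43k^2 .$$

On the other hand, $F(1)=9$, $F(t)\le2$ for $t\le\frac12$, and $F(t)\le0$ for $t\le0$. By Corollary 3.2, the sum is at most $k(9+2a)$. ∎

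**Proposition 4.2.** *Either $k\in\{4,6,8,10\}$, or $Q$ is a regular icosahedron.*

*Proof.* Suppose first that $k\in\{5,7,9,11\}$. By (1), $H$ is transitive on the vertices of $Q$. As $k$ is a power of an odd prime, a Sylow subgroup for this prime is also transitive. A subgroup of $\mathrm O(3)$ of odd order consists of rotations around one axis. So $Q$ would be planar, which is impossible.

Now let $k\ge12$. Then $a\ge4$ by Lemma 4.1. The $a$ vertices close to a vertex $u$ lie on a circle of radius $\rho\sin\alpha=\cos\frac\alpha2<\frac{\sqrt3}2$, and they cut it into $a$ arcs. Call an arc *short* if its endpoints are close, and *long* otherwise.

Let $\beta=\arccos\frac13>\frac\pi3$. In a circle of radius $\frac{\sqrt3}2$, chords of length $1$ and $\sqrt2$ subtend the angles $\beta$ and $\pi-\beta$. Hence short arcs exceed $\beta$, and long arcs exceed $\pi-\beta$. Since

$$6\beta>2\pi,\qquad 2\beta+2(\pi-\beta)=2\pi,\qquad 4\beta+(\pi-\beta)>2\pi,$$

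only the two cases below remain. In both, the short arcs are less than $\pi$ and thus equal, and only consecutive points on the circle can be close.

Join close vertices by spherical segments. The arcs then measure the angles between consecutive segments at $u$. By edge-transitivity, these angles are the same at every vertex of $Q$. The short angles are precisely the angles of the equilateral triangles formed by close vertices.

**Case 1.** *$a\in\{4,5\}$, and there is no long arc.* Every vertex is surrounded by $a$ equilateral triangles. Starting from one triangle and reflecting in the sides, we obtain a regular octahedron or icosahedron. A further vertex of $Q$ would be close to none of its vertices. It would form an obtuse angle with two opposite vectors, which is impossible. Since $k\ge12$, $Q$ is the icosahedron.

**Case 2.** *$a=4$, and there is exactly one long arc.* Lemma 4.1 gives $k=12$. There are 24 segments and 12 triangles.

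If one side of a segment has a long angle at one end, then it also has a long angle at the other end. The long angles thus belong to closed polygons with equal sides and equal angles. These polygons are regular and mutually congruent. Each lies on a circle and is not a triangle, so it has 4 or 5 vertices. There are 12 long angles, so we get three quadrilaterals.

Gluing the triangles and quadrilaterals along the segments produces a closed orientable surface, possibly disconnected. Its Euler characteristic is $12-24+15=3$. This is a contradiction, since it must be even. ∎

For $k=4$, Corollary 3.6(a) applies. The vertex set of the regular icosahedron is the union of any star with its negative, so Proposition 3.5 applies.

For the remaining cases, we use two observations. A *corner* of $Q$ is a vertex together with its two neighbors on a face. A star determines the cone of $Q$ at its central vertex, so a star congruence maps the corners at this vertex to congruent corners. The second observation is this:

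**Lemma 4.3.** *Let $K$ be a group of symmetries of $Q$ such that every star meets every $K$-orbit of vertices. A star congruence $f$ that normalizes $K$ maps $Q$ to itself.*

*Proof.* If $fS=S'$, then $f(KS)=KS'$. Both $KS$ and $KS'$ are the vertex set of $Q$. ∎

### 4.2 Six or ten vertices

Let $k=2n$ with $n=3$ or $n=5$. By (1), $H$ contains a group $K$ of rotations of order $n$. The number of vertices on its axis is at most 2 and is divisible by $n$, so it is zero. Hence the vertices form two regular $n$-gons around this axis. By Lemma 3.4, they lie at opposite heights and thus have equal size. So $Q$ is a right prism or a possibly twisted antiprism.

If a star congruence maps the base corner to a base corner, then it preserves the axis and normalizes $K$. By Lemma 4.3, it preserves $Q$. There are three possibilities.

- *Prisms.* The base corner is the only corner at a vertex without a right angle.
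- *The pentagonal antiprism.* The base corner has an angle of $108^\circ$, and its ends span a diagonal of the pentagon. The apex of a lateral triangle lies in longitude strictly between the ends of the horizontal side, so the angles at that side are acute. The ends of the apex corner span only a side of the pentagon. Thus no lateral corner is congruent to a base corner.
- *The triangular antiprism.* Here Corollary 3.6(a) applies directly.

In all cases, $P$ is Wythoffian.

### 4.3 Eight vertices

By Lemma 3.4, the graph of $Q$ is regular. Its degree is 3 or 4, since it has at most 18 edges. There are three combinatorial types with these properties: the cube, the square antiprism, and the tetrahedron with two truncated vertices. The last one has exactly two vertices that lie on no triangle, and this contradicts (1).

#### 4.3.1 The cube

The faces are inscribed quadrilaterals, so opposite angles in a face sum to $\pi$. The 24 face angles consist of eight copies of the three angles at one vertex. This triple is therefore invariant under $\theta\mapsto\pi-\theta$, and it contains either one or three right angles.

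With three right angles, $Q$ is a rectangular box. A star congruence permutes the three edge directions. We apply Lemma 4.3 to the group generated by the three reflections perpendicular to them.

Now suppose that there is one right angle at each vertex. Let its legs have lengths $p$ and $q$, and let the third edge have length $c$. A face with a right angle has a second one opposite to it, also with legs $p$ and $q$. So it is a rectangle, or a kite with sides $p,p,q,q$ and $p\ne q$. The kite is impossible: the stars are congruent, and three edges cannot include two of length $p$ and two of length $q$.

Each vertex thus lies on exactly one rectangle. So there are two opposite rectangles, joined by four edges of length $c$. In an inscribed quadrilateral with two equal opposite sides, the other two sides are parallel. Hence the two rectangles have the same two side directions.

Let $K$ be generated by the two reflections perpendicular to these directions. Its orbits are the vertex sets of the two rectangles. A star congruence maps the right corner to a right corner, so it normalizes $K$, and Lemma 4.3 applies.

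#### 4.3.2 The square antiprism

The combinatorial automorphism group is dihedral of order 16. By (1), $|H|\ge4$, so $H$ contains the central involution of this group. This involution swaps opposite vertices in both quadrilateral faces. These *bases* are thus inscribed parallelograms, that is, rectangles. The involution is a half-turn whose axis is perpendicular to both and passes through their centers.

We regard this axis as vertical. By Lemma 3.4, the bases lie at opposite heights $\pm h$, and they have the same circumradius $r$. Let $K$ be generated by the half-turn. A star meets all four $K$-orbits. By Lemma 4.3, it suffices to show that no lateral corner is congruent to a base corner.

Suppose otherwise. Then some lateral face is a right triangle with hypotenuse $2r$. Its horizontal side is a side of a base, so it has length $p<2r$ and is a leg. The midpoint of the hypotenuse therefore has height 0. This midpoint is the circumcenter of the face, and hence the foot of the perpendicular from the origin. So the face is vertical, and its second leg is a vertical edge of length $2h$. We obtain

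$$4>4\rho^2=4r^2+4h^2=p^2+2\,(2h)^2 .$$

By Lemma 3.1, each of $p^2$ and $(2h)^2$ is either 1 or at least 2. This forces $p=2h=1$ and $2r=\sqrt2$. Both bases have diagonal $\sqrt2$ and sides at least 1, so they are unit squares. They are joined by a vertical edge, so $Q$ is a cube. This is a contradiction.

By Proposition 3.5, this completes the proof of Theorem 1.1 in dimension 4.

## 5 The five-dimensional polytopes

In this section, $\mathfrak A_n$ and $\mathfrak S_n$ denote the alternating and symmetric groups. The scale of $P$ plays no role.

### 5.1 The possible groups

The following lemma is due to Winter [15]. We include a short proof for this dimension.

**Lemma 5.1.** *$G$ is irreducible.*

*Proof.* Suppose that $\mathbb R^5=V_1\oplus V_2$ is an invariant orthogonal decomposition with $\dim V_1\in\{1,2\}$. The projections of all edges to $V_1$ have the same length $\ell$. We have $\ell>0$, since the graph is connected and $P$ is full-dimensional.

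Scale $V_2$ by a factor $t>0$. This commutes with $G$, so the resulting polytope is inscribed and has equal edge lengths. By Lemma 3.1, no two of its vertices are closer than the edge length. Letting $t\to0$, we see that the projections of distinct vertices to $V_1$ have distance at least $\ell$.

The $k\ge5$ neighbors of $v$ thus project to distinct points of a sphere in $V_1$, all at distance $\ell$ from one point of this sphere. But there are at most two such points. ∎

**Theorem 5.2** (Mecchia and Zimmermann [12]). *An irreducible finite subgroup of $\mathrm{SO}(5)$ is conjugate to a group of signed permutation matrices, or it is isomorphic to $\mathfrak A_5$, $\mathfrak S_5$, $\mathfrak A_6$, or $\mathfrak S_6$.*

**Corollary 5.3.** *In suitable coordinates, one of the following holds.*

*(a) $G$ consists of signed permutations. It contains the cyclic shift of the coordinates and all even sign changes.*

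*(b) $G$ acts on $\{\,x\in\mathbb R^6\mid\sum x_i=0\,\}$, and $A\leqslant G\leqslant B\times\{\pm1\}$. Here $(A,B)$ is $(\mathfrak A_6,\mathfrak S_6)$ or $(\mathrm{PSL}_2(5),\mathrm{PGL}_2(5))$, acting by permutations of the six coordinates.*

*Proof.* Apply Theorem 5.2 to $G^+=\{\,\det(g)\,g\mid g\in G\,\}$, and note that $G\leqslant G^+\times\{\pm1\}$.

Suppose that $G$ consists of signed permutations. It is transitive on the coordinate axes, so it contains an element of order 5. After relabeling and reorienting the axes, this is the cyclic shift. The diagonal matrices in $G$ form a shift-invariant subspace of $\mathbb F_2^5$. Since $1+x+x^2+x^3+x^4$ is irreducible over $\mathbb F_2$, they either include all even sign changes, which gives (a), or they lie in $\{\pm1\}$.

In the latter case, $G^+$ embeds in $\mathfrak S_5$. An irreducible real representation of odd degree is absolutely irreducible, so $|G^+|>25$. Hence $G^+\cong\mathfrak A_5$ or $\mathfrak S_5$.

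It remains to consider the four groups named in Theorem 5.2. By their character tables, the irreducible representations of degree 5 are the ones in (b), up to automorphisms and multiplication by the sign character. Finally, $G$ and $G^+$ have the same commutator subgroup, which is $A$. ∎

### 5.2 Signed permutations

Assume case (a). The *pattern* of a vertex $x$ is the vector $(|x_1|,\dots,|x_5|)$.

If no edge changes the pattern, then all vertices have the same pattern. It is constant because of the cyclic shift. So $P$ is the cube or the demicube.

Otherwise, every edge changes the pattern. Let $b_1\ge\dots\ge b_r>0$ be the nonzero absolute values of the coordinates of $v$. Let $I$ be a set of $\min(r-1,3)$ positions where $v$ takes its largest absolute values. The vertices that maximize $\sum_{i\in I}v_ix_i$ are those that agree with $v$ on $I$. They span a face. This face is not a point, because we can change two signs outside $I$. So it contains an edge.

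If $r\le4$, this edge exchanges the entry $b_r$ of the pattern with a zero. If $r=5$, it exchanges $b_4$ with $b_5$, and $b_4>b_5$. All other entries stay in place.

By edge-transitivity, every edge exchanges the same two values. No third value can occur in a pattern: it would occupy the same positions in all vertices, contrary to the invariance under the shift.

**Case 1.** $r=5$. The patterns are the permutations of $(b_4,b_4,b_4,b_4,b_5)$. The shift and the even sign changes are transitive on the vectors with these patterns and a given sign of $x_1\cdots x_5$. So $X$ is an orbit of the reflection group $D_5$ or $B_5$.

**Case 2.** $r\le4$. After scaling, $X$ consists of all vectors in $\{0,\pm1\}^5$ whose support belongs to some shift-invariant family of $r$-element sets. If the family contains all $r$-element sets, $X$ is an orbit of $B_5$.

Otherwise $r\in\{2,3\}$, and the family consists of the five shifts of one set. Their characteristic vectors are the vertices of the face maximizing $\sum x_i$. They are linearly independent, since no sum of two or three fifth roots of unity vanishes. So this face is a simplex. As all its edges are equal, any two of the five sets share the same number of elements. By double counting, this number is $r(r-1)/4$, which is not an integer. This is a contradiction.

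### 5.3 Permutations of six coordinates

Assume case (b), and suppose that $P$ is not Wythoffian.

We claim that $X=Av$. Otherwise $AH\ne G$. Since $G/A$ is a 2-group, $AH$ lies in a subgroup of index 2 in $G$. This subgroup has two orbits on $X$. Some edge joins them, and hence all edges do. The graph is then bipartite, contrary to Corollary 3.6(b).

Let $A=\mathfrak A_6$. Since $k\ge5$ divides $2|H|$, we have $|H|\ge3$. So $H\cap\mathfrak S_6$ is nontrivial, and $v$ has two equal coordinates. Then $X=\mathfrak A_6v=\mathfrak S_6v$, and $P$ is Wythoffian.

This leaves $A=\mathrm{PSL}_2(5)$. We index the coordinates by the projective line over $\mathbb F_5$:

$$v=(v_\infty;\,v_0,v_1,v_2,v_3,v_4).$$

Since $A$ is 2-transitive, four equal coordinates would imply $X=\mathfrak S_6v$. Thus

$$v\text{ does not have four equal coordinates.} \tag{3}$$

#### 5.3.1 The stabilizer

Elements of odd order in $G$ lie in $A$. By (3), $H$ has no element of order 5.

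An element of order 3 consists of two 3-cycles. If it fixes $v$, then $v$ equals some $c>0$ on a triple and $-c$ on the complement. So $X$ corresponds to the $A$-orbit of a triple. The group $\mathrm{PGL}_2(5)$ is transitive on the 20 triples. The stabilizer of $\{0,1,\infty\}$ is generated by $x\mapsto1-x$ and $x\mapsto 1/x$, and it lies in $A$. So the $A$-orbit has 10 triples, and each pair of points lies in two of them. Hence $v$ has exactly three nearest neighbors, contradicting $k\ge5$.

Therefore $H$ is a 2-group. Since $k$ divides $2|H|$, we obtain

$$k\ge8\quad\text{and}\quad|H|\ge4. \tag{4}$$

As $-1\notin H$, the group $H$ projects injectively to $\mathrm{PGL}_2(5)$. Replacing $v$ by another vertex, we may assume that the image lies in the Sylow subgroup $\{x\mapsto cx^{\pm1}\}$, which is dihedral of order 8. The image then contains $x\mapsto-x$ and at least one of

$$x\mapsto2x,\qquad x\mapsto1/x,\qquad x\mapsto2/x .$$

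Each permutation in the image maps $v$ to $\pm v$.

Suppose that $x\mapsto-x$ negates $v$. Then $v=(0;0,p,q,-q,-p)$. The map $2x$ cannot occur, because its square is $-x$. The map $1/x$ forces $pq=0$, contrary to (3). The map $2/x$ forces $q=\pm p$.

Suppose that $x\mapsto-x$ fixes $v$. Then $v=(v_\infty;v_0,p,q,q,p)$, with $p\ne q$ by (3). The map $2x$ must negate $v$, which gives $v_\infty=v_0=0$. The map $1/x$ must fix $v$, which gives $v_\infty=v_0$. The map $2/x$ must negate $v$, which gives $q=-p$ and $v_\infty=-v_0$.

We are left with three types of starting points:

- Type I: $v=(0;0,p,q,-q,-p)$ with $q=\pm p$.
- Type II: $v=(s;s,p,q,q,p)$ with $p+q+s=0$.
- Type III: $v=(-s;s,p,-p,-p,p)$ with $ps\ne0$.

We show that each type contradicts (4).

#### 5.3.2 Counting the nearest neighbors

Let $V=\{x\mapsto\pm x^{\pm1}\}$ be the stabilizer of $\{0,\infty\}$ in $A$. Its orbits form the matching $M$ with pairs $\{1,4\}$, $\{2,3\}$, $\{0,\infty\}$. Its normalizer $T\cong\mathfrak A_4$ in $A$ permutes these pairs cyclically. The five $A$-images of $M$ together contain each of the 15 pairs once.

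Let $\tau$ be the map $x\mapsto x+1$. Then $X$ is the union of the five *blocks* $\tau^jTv$. The group $V$ permutes the four cosets $\tau^jT\ne T$ regularly.

**Type I.** Up to scale, $v$ is one of the 90 permutations of $(1,1,-1,-1,0,0)$. Its stabilizer in $A$ lies in $V$ and is trivial, so $|X|=60$. Thirty of the 90 vectors are constant on the pairs of one of the five matchings. They are fixed by a conjugate of $V$. So $X$ consists of the other 60.

Among the 90 vectors, the nearest ones to $v$ arise by exchanging a zero with a nonzero entry. Four of these eight exchanges keep the pair of positive entries. This pair lies in exactly one of the five matchings, and exactly two of the four exchanges produce that matching. The same holds for the negative pair. Hence $k=4$.

**Type II.** The stabilizer of $v$ in $A$ is $V$, and $|X|=15$. The block $Tv$ consists of the vectors $w=(s';s',p',q',q',p')$, where $(p',q',s')$ is a cyclic permutation of $(p,q,s)$. We have $\tau w=(s';p',s',p',q',q')$, and

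$$\langle v,\tau w\rangle=-(pp'+qs'+sq').$$

The inner products of $v$ with the 12 vertices outside $Tv$ are therefore

$$-(p^2+2qs),\qquad-(q^2+2sp),\qquad-(s^2+2pq),$$

four times each. There are only two other vertices in $Tv$. For $k\ge8$, two of the three values must be equal and maximal.

By cyclic symmetry, assume that these are the first two. Their difference is $3s(p-q)$. The case $p=q$ contradicts (3). For $s=0$, the values are $-p^2,-p^2,2p^2$, so the first two are not maximal.

**Type III.** The stabilizer of $v$ in $A$ has order 2, and $|X|=30$. Table 3 lists the six vectors of the block $Tv$.

| $w$ | $\langle v,w\rangle$ | $\langle v,\tau w\rangle$ |
|---|---|---|
| $(-\varepsilon s;\ \varepsilon s,\ p,\ -p,\ -p,\ p)$ | $4p^2+2\varepsilon s^2$ | $\varepsilon s^2-p^2+(1+\varepsilon)ps$ |
| $(-p;\ -p,\ \varepsilon s,\ p,\ p,\ -\varepsilon s)$ | $-2p^2$ | $-\varepsilon s^2-p^2+(1-\varepsilon)ps$ |
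| $(p;\ p,\ -p,\ \varepsilon s,\ -\varepsilon s,\ -p)$ | $-2p^2$ | $2p^2-2(1+\varepsilon)ps$ |

*Table 3: Inner products for Type III, where $\varepsilon=\pm1$.*

Two elements of $V$ fix $v$, and the other two replace $s$ by $-s$. So two of the four blocks other than $Tv$ give the values in the last column. The other two give these values with $s$ replaced by $-s$. The 29 vertices $x\ne v$ yield:

| $\langle v,x\rangle$ | $4p^2-2s^2$ | $2p^2\pm4ps$ | $s^2-p^2\pm2ps$ | $2p^2$ | $-2p^2$ | $-p^2-s^2$ |
|---|---|---|---|---|---|---|
| multiplicity | 1 | 2 each | 4 each | 4 | 4 | 8 |

Since $ps\ne0$, the maximum can only be attained by $4p^2-2s^2$, $2p^2+4|ps|$, or $s^2-p^2+2|ps|$. Hence $k\le1+2+4=7$.

All three types are impossible, and so $P$ is Wythoffian. Together with Section 2.2, this completes the proof of Theorem 1.1. ∎

## 6 Higher dimensions

Proposition 2.2 and the results of Section 3 hold for all $d\ge4$. For example, Corollary 3.6(b) and its proof show that an edge-transitive polytope without triangles in its graph is simple and Wythoffian, in any of these dimensions.

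The remaining arguments depend on the dimension. Section 4 uses that the vertex figure is three-dimensional, and Section 5 uses that $\mathrm O(5)$ has only finitely many irreducible finite subgroups up to conjugacy. In six dimensions, the irreducible groups come in infinite families, and further arguments are needed.

## References

[1] A. Aveni. Simple uniform polytopes in every dimension. arXiv:2612.21008, 2026.

[2] J. H. Conway and M. J. T. Guy. Four-dimensional Archimedean polytopes. In *Proc. Colloquium on Convexity (Copenhagen, 1965)*, 38–39, 1967.

[3] H. S. M. Coxeter. Wythoff's construction for uniform polytopes. *Proc. London Math. Soc.* (2) 38 (1935), 327–339.

[4] B. N. Delone, N. P. Dolbilin, M. I. Shtogrin, and R. V. Galiulin. A local criterion for regularity of a system of points. *Soviet Math. Dokl.* 17 (1976), 319–322.

[5] P. Delsarte, J. M. Goethals, and J. J. Seidel. Spherical codes and designs. *Geom. Dedicata* 6 (1977), 363–388.

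[6] F. Göring and M. Winter. The edge-transitive polytopes that are not vertex-transitive. *Ars Math. Contemp.* 23 (2023), #P2.01. arXiv:2005.14285.

[7] P. Graham. The convex uniform 5-polytopes: a computer-assisted classification. Preprint, 2026.

[8] B. Grünbaum. *Convex Polytopes.* 2nd edition, Springer, 2003.

[9] B. Grünbaum and G. C. Shephard. Edge-transitive planar graphs. *J. Graph Theory* 11 (1987), 141–155.

[10] R. Klitzing. Convex segmentochora. *Symmetry: Culture and Science* 11 (2000), 139–181.

[11] S. Manecke and R. Sanyal. Inscribable fans I: Inscribed cones and virtual polytopes. arXiv:2012.07724.

[12] M. Mecchia and B. Zimmermann. On finite groups acting on homology 4-spheres and finite subgroups of SO(5). *Topology Appl.* 158 (2011), 741–747.

[13] M. Möller. 4-dimensionale Archimedische Polytope. *Results Math.* 46 (2004), 271–360.

[14] M. Self. Convex polytopes with regular 2-faces: infinite families and finitely many exceptions. arXiv:2612.03237, 2026.

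[15] M. Winter. Eigenpolytopes, spectral polytopes and edge-transitivity. arXiv:2009.02179, 2020.

[16] M. Winter. *Spectral Realizations of Symmetric Graphs, Spectral Polytopes and Edge-Transitivity.* Dissertation, Technische Universität Chemnitz, 2021.
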